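# A short proof of Lin's theorem on embedding crossed products into simple AF algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *trace* means a tracial state. We write $E$ for the canonical faithful conditional expectation of a crossed product onto its coefficient algebra. The main theorem of Lin's paper [L1] is the equivalence in the following statement.

**Theorem A.** *Let $\alpha$ be a homeomorphism of a compact metric space $X$. Then $C(X)\rtimes_\alpha\mathbb Z$ embeds into a unital simple AF algebra if and only if $X$ carries an $\alpha$-invariant Borel probability measure $\mu$ of full support.*

*Given $\mu$, one can choose a unital embedding into a simple AF algebra with a unique trace, and this trace restricts to $\mu\circ E$.*

### Previous proofs

Pimsner [P] determined when $C(X)\rtimes\mathbb Z$ embeds into some AF algebra. Brown [Br], building on Voiculescu [V], did the same for AF coefficient algebras. These criteria do not provide a simple target.

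Lin's proof of Theorem A builds a zero-dimensional extension from partitions with null boundaries. It then applies Brown's equivariant lifting theorem, a theorem on the tracial rank of crossed products, and the classification of algebras of tracial rank zero. Lin later extended the result to AH algebras and finitely generated abelian groups [L2].

Schafhauser [S1] proved it for all countable amenable groups; see also his 2026 survey [S2]. His proof uses Connes's theorem, the Tikuisis–White–Winter theorem, $KK$-theory and the UCT.

One can shorten Lin's route by replacing classification with [Br, §3] and keeping track of a trace. This still needs the zero-dimensional extension, a stability lemma for approximate Rokhlin towers, and an equivariant intertwining. It also needs a second embedding theorem, Voiculescu's, for the crossed product of a UHF algebra.

### What is new

The contribution is the proofs. **Section 2 is a complete proof of Theorem A.** It uses no $K$-theory, no classification and no earlier embedding theorem.

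The zero-dimensional extension is replaced by simple functions in $L^\infty(X,\mu)$. The embedding is then a single norm limit, in which one sequence of diagonal matrices $s_n$ does three jobs:

- Each $s_n$ is conjugate to a cyclic shift, which gives exact towers.
- The $s_n$ converge in norm, so the construction never leaves an AF algebra.
- Their nonzero moments eventually vanish, which gives injectivity.

Two ingredients are classical and are proved here in full. Lemma 1 is a case of Elliott's theorem on totally ordered groups [E]. Lemma 2 is an exact form of Berg's technique [Be], which was applied to AF embeddings in [P, V, Br].

Section 3 is not needed for Theorem A. It proves the two companion theorems of [L1] without their minimality and unique-trace hypotheses, by an argument that is new to my knowledge.

**Theorem B.** *Let a finitely generated abelian group $G$ act on a unital C\*-algebra $A$, preserving a faithful trace. Suppose that either*

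1. *$A$ is AF, or $A=C(X)$ with $X$ compact metric; or*
2. *$A$ is separable, simple and nuclear, has tracial rank zero, and satisfies the UCT.*

*Then $A\rtimes G$ embeds unitally into a simple AF algebra with a unique trace.*

In case 2 an invariant trace exists by amenability and is faithful by simplicity. Theorem B is known from [L2]. Our proof of case 1 uses neither classification nor $KK$-theory. Case 2 does use Lin's classification theorem, once, to identify a coefficient algebra without reference to the action.

## 2. Proof of Theorem A

**Lemma 1.** *Let $V\subset\mathbb R$ be a countable $\mathbb Q$-subspace containing $1$. There is a unital simple AF algebra $B$ with a unique trace $\tau$, and a dense increasing union $B^0=\bigcup B_n$ of finite-dimensional unital subalgebras, such that in $B^0$:*

*(a) the traces of the subprojections of a projection $p$ are exactly the numbers in $V\cap[0,\tau(p)]$;*

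*(b) projections of equal trace are Murray–von Neumann equivalent.*

*Proof.* Let $T\subset V_{>0}$ be finite and contain $1$. We first find a finite $\mathbb Q$-independent set $R\subset V_{>0}$ such that
$$t=\sum_{r\in R}m_{t,r}\,r\qquad(t\in T),\quad\text{with integers }m_{t,r}\ge1.$$
Choose a basis $1,r_1,\dots,r_k$ of $\operatorname{span}_{\mathbb Q}T$ and write $t=c_t+\sum_i a_{t,i}r_i$. Fix an integer $K$ with $a_{t,i}+Kt>0$ for all $t,i$. Subtracting rationals from the $r_i$ does not change the $a_{t,i}$. So we may make the $r_i$ positive and arbitrarily small, and then $c_t$ is arbitrarily close to $t$. Hence we may assume that $r_0=1-K\sum_{i\ge1}r_i$ is positive, as are all the coefficients in
$$t=c_tr_0+\sum_{i\ge1}(a_{t,i}+Kc_t)r_i .$$
Divide $r_0,\dots,r_k$ by a common denominator of these coefficients to obtain $R$.

Enumerate $V_{>0}=\{t_1,t_2,\dots\}$. Put $R_1=\{1\}$, and obtain $R_{n+1}$ as above from $T=R_n\cup\{1,t_n\}$. Write $1=\sum_{r\in R_n}k_rr$. Let $B_n=\bigoplus_{r\in R_n}M_{k_r}$, with the trace that equals $r$ on minimal projections of the summand indexed by $r$. The multiplicities $m_{r,r'}$ define unital trace-preserving inclusions $B_n\subset B_{n+1}$. All multiplicities are positive, so the limit $B$ is simple.

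By independence of $R_n$, the trace of a projection in $B_n$ determines its rank in each summand. This gives (b). Let $t\in V$ with $0<t<\tau(p)$. For large $n$, both $t$ and $\tau(p)-t$ are positive integer combinations of $R_n$, and their coefficients add up to the ranks of $p$. This gives (a).

By (a) and (b), the unit is a sum of $N$ equivalent projections for each $N$. So every trace agrees with $\tau$ on projections of rational trace. By (a) and monotonicity it then agrees with $\tau$ on all projections of $B^0$. ∎

**Lemma 2.** *Let $a,b\in B^0$ be unitaries, and let $s\in M_N$ be a unitary whose eigenvalues are the $N$ distinct $N$-th roots of unity. There is a unitary $W\in B^0\otimes M_N$ such that*
$$\|W(b\otimes s)W^*-a\otimes s\|\le\pi/N,$$
*and $W$ commutes with $f\otimes1$ whenever $a^jfa^{-j}=b^jfb^{-j}$ for all $|j|\le N$.*

*Proof.* Since $s$ is conjugate to the cyclic shift, there are projections $e_j$ ($j\in\mathbb Z/N$) with sum $1$ and $se_js^*=e_{j+1}$. The unitary $z=a^{-N}b^N$ has finite spectrum. So it has a unitary $N$-th root $r$ that is a polynomial in $z$ and satisfies $\|r-1\|\le\pi/N$. Put
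$$w_j=a^jr^jb^{-j}\quad(0\le j\le N),\qquad W=\sum_{j=0}^{N-1}w_j\otimes e_j .$$
Since $w_N=1=w_0$,
$$W(b\otimes s)W^*=\sum_{j=0}^{N-1}w_{j+1}bw_j^*\otimes se_j=\sum_{j=0}^{N-1}a^{j+1}ra^{-j}\otimes se_j .$$
The distance of this element from $a\otimes s$ is $\|r-1\|$.

For $f$ as in the statement and $0\le j\le N$, put $f_j=a^{-j}fa^j=b^{-j}fb^j$. Then $b^Nf_jb^{-N}=a^Nf_ja^{-N}$. So $f_j$ commutes with $z$, and hence with $r$. Thus $w_jfw_j^*=a^jf_ja^{-j}=f$. ∎

**Proof of Theorem A.** A unital simple AF algebra has a faithful trace. Restricting it to an embedded copy of $C(X)\rtimes\mathbb Z$ and normalizing gives an invariant probability measure of full support.

Conversely, let $\mu$ be such a measure. Then $C(X)\subset L^\infty(X,\mu)$ isometrically, and $\alpha(f)=f\circ\alpha$ defines a $\mu$-preserving automorphism of $L^\infty(X,\mu)$.

*Step 1: implement $\alpha$ locally.* Let $O_1,O_2,\dots$ be a base for the topology of $X$. Let $D_n\subset L^\infty(X,\mu)$ be the finite-dimensional algebra generated by $1$ and the functions $\alpha^j(1_{O_i})$ with $i,|j|\le n$. Then $D=\bigcup D_n$ satisfies $\alpha(D)=D$. By uniform continuity, its norm closure $\overline D$ contains $C(X)$.

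Apply Lemma 1 to the $\mathbb Q$-span $V$ of the measures of the projections in $D$. Splitting projections successively by (a), we embed $D$ unitally in $B^0$ with $\tau|_D=\mu$.

Let $p$ run over the minimal projections of the algebra generated by the $\alpha^j(D_n)$, $|j|\le2^n$. By (b), there is a partial isometry in $B^0$ from each $p$ to $\alpha(p)$. The sum of these is a unitary $v_n$ satisfying
$$v_n^jfv_n^{-j}=\alpha^j(f)\qquad(f\in D_n,\ |j|\le2^n).\tag{1}$$

*Step 2: take a limit.* In the UHF algebra $M_{2^\infty}$ put
$$s_n=\bigotimes_{k=1}^n\begin{pmatrix}1&0\\0&e^{2\pi i/2^k}\end{pmatrix}\in M_{2^n}.$$
Each $2^n$-th root of unity is an eigenvalue of $s_n$ exactly once, and $\|s_{n+1}-s_n\|\le\pi/2^n$. By (1) and Lemma 2, applied to $v_n,v_{n+1},s_n$, there are unitaries $W_n\in B\otimes M_{2^\infty}$ that commute with $D_n\otimes1$ and satisfy
$$\|W_n(v_{n+1}\otimes s_{n+1})W_n^*-v_n\otimes s_n\|\le2\pi/2^n .$$
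Put $T_n=W_1\cdots W_{n-1}$. Then the norm limits
$$U=\lim_nT_n(v_n\otimes s_n)T_n^*,\qquad \varphi(f)=\lim_nT_n(f\otimes1)T_n^*\quad(f\in\overline D)$$
exist; the second sequence is eventually constant for $f\in D$. By (1), $U\varphi(f)U^*=\varphi(\alpha(f))$. So $(\varphi,U)$ defines a unital $*$-homomorphism
$$\Phi:C(X)\rtimes_\alpha\mathbb Z\to B\otimes M_{2^\infty}.$$
The target is a simple AF algebra with unique trace $\tau\otimes\operatorname{tr}$.

*Step 3: injectivity.* Since $\operatorname{tr}(s_n^k)=0$ for $0<|k|<2^n$,
$$(\tau\otimes\operatorname{tr})(\varphi(f)U^k)=\lim_n\tau(fv_n^k)\operatorname{tr}(s_n^k)=\begin{cases}\mu(f)&k=0,\\0&k\ne0.\end{cases}$$
Thus $(\tau\otimes\operatorname{tr})\circ\Phi=\mu\circ E$. This trace is faithful, so $\Phi$ is injective. ∎

## 3. The companion theorems

For several generators, we interpolate along towers as in Lemma 2, but in a homogeneous space that has no homotopy obstructions. All subalgebras in this section contain the unit.

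Call $A\subset C^*(A,u)$ a *tower extension* if $u$ is a unitary with $uAu^*=A$ and, for arbitrarily large $N$, the centre of $A$ contains projections $e_j$ ($j\in\mathbb Z/N$) with sum $1$ and $ue_ju^*=e_{j+1}$.

**Proposition 3.** *Let $P$ be obtained from a unital AF algebra by finitely many tower extensions, and let $\tau$ be a faithful trace on $P$. Then $P$ has a unital trace-preserving embedding into one of the algebras $B$ of Lemma 1.*

### 3.1. An ambient algebra

Embed $(P,\tau)$ in a II$_1$ factor $M$, for example $\pi_\tau(P)''*L(\mathbb F_2)$. Give matrix algebras their unnormalized traces. Every matrix algebra over $M$ satisfies (a) with $V=\mathbb R$, and (b). By polar decomposition and Borel functional calculus it also satisfies:

(c) *every element $y$ of a corner is a norm limit of elements $e^{ih}|y|$, with $h=h^*$ in that corner and $\|h\|\le\pi$.*

There are a separable C\*-algebra $C$ with $P\subset C\subset M$, and a countable $\mathbb Q$-subspace $V\subset\mathbb R$, such that all matrix algebras over $C$ satisfy (a)–(c). To construct them, start with $C_1=P$. Given $C_n$, let $V_n$ be the $\mathbb Q$-span of the traces of projections over $C_n$. Choose countable dense sets of these projections, containing the previous choices, and countable dense subsets of their corners. Form $C_{n+1}$ by adjoining the entries of matrices over $M$ that witness (a) for $V_n$, (b) and (c) on these sets. Since close projections are unitarily equivalent, $C=\overline{\bigcup C_n}$ and $V=\bigcup V_n$ work.

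Let $B$ be given by Lemma 1 for this $V$. Its matrix algebras satisfy (a) and (b) by the same proof, and (c) by finite-dimensional approximation.

Consider a finite-dimensional algebra with a faithful trace that is $V$-valued on projections. By (a) and (b), it embeds unitally and trace-preservingly into each of $B$ and $C$, uniquely up to unitary conjugation. Embedding the $B_n$ successively, we may therefore assume $B\subset C$. It also follows that every finite-dimensional subalgebra of $C$ can be unitarily conjugated into $B$.

### 3.2. A weakly contractible space

For a unital inclusion $\mathcal B\subset\mathcal C$, let $Z(\mathcal C,\mathcal B)=U(\mathcal C)/U(\mathcal B)$, with the metric
$$\delta([x],[y])=\inf\{\|x^*y-b\|:b\in\mathcal B,\ \|b\|\le1\}.$$
By polar decomposition, the usual quotient metric lies between $\delta$ and $2\delta$. So $\delta$ is complete. The group $U(\mathcal C)$ acts isometrically on the left.

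Call the inclusion *admissible* if, for every $n$:

- it induces a bijection between the equivalence classes of projections in $M_n(\mathcal B)$ and in $M_n(\mathcal C)$;
- both of these matrix algebras satisfy (c);
- $\mathcal B$ contains a unital copy of $M_n$.

By (a)–(c), $pBp\subset pCp$ is admissible for every nonzero projection $p\in B$. Admissibility passes coordinatewise to arbitrary $\ell^\infty$-products. Lifting projections and partial isometries shows that it also passes to the sequence algebras $\mathcal B_\infty\subset\mathcal C_\infty$, where $\mathcal C_\infty=\ell^\infty(\mathcal C)/c_0(\mathcal C)$.

We use Bott periodicity and two other classical results.

- **Stability** [R, CL]. For each $k$ there is $n(k)$ such that $\pi_k(U_n(A))\to\pi_k(U_\infty(A))$ is bijective whenever $n\ge n(k)$ and $A$ is unital of stable rank one.
- **Michael's selection theorem** [M]. A lower semicontinuous map from a metric space to the nonempty closed convex subsets of a Banach space has a continuous selection.

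**Lemma 4.** *If $\mathcal B\subset\mathcal C$ is admissible, then $Z(\mathcal C,\mathcal B)$ is weakly contractible.*

*Proof.* The inclusion is an isomorphism on $K_0$, and both $K_1$-groups vanish by (c). By Bott periodicity, $U_\infty(\mathcal B)\to U_\infty(\mathcal C)$ is bijective on every $\pi_k$.

For each $n$, the inclusion has the form $M_n(e\mathcal Be)\subset M_n(e\mathcal Ce)$. These corners have stable rank one by (c). Stability therefore shows that $U(\mathcal B)\to U(\mathcal C)$ is a weak homotopy equivalence. By the homotopy exact sequence, it remains to show that $U(\mathcal C)\to Z(\mathcal C,\mathcal B)$ is a principal bundle. A continuous section near $[1]$ suffices.

To $[x]$ with $\delta([x],[1])<1/2$, assign the closure of $\{y\in x\mathcal B:\|y-1\|<1/2\}$. This set is nonempty and convex. The assignment is lower semicontinuous because nearby cosets have nearby representatives. Michael's theorem gives a continuous selection $y=xb$, with $b$ necessarily invertible. Then $y|y|^{-1}=xb|b|^{-1}\in[x]$ is the required section. ∎

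### 3.3. Fixed points

Put $Z=Z(C_\infty,B_\infty)$. Its points are represented by sequences of unitaries of $C$, and its metric is the upper limit of the coordinatewise distances. For a C\*-subalgebra $A\subset C$, put
$$Z^A=\{[x]\in Z:x^*Ax\subset B_\infty\}.$$
This is the common fixed-point set of any set of unitaries generating $A$.

Let $I=[0,1]$. A collection of bounded metric spaces has the *filling property* if, for every $k\ge0$, each equicontinuous family of maps $f_i:\partial I^k\to Y_i$, with the $Y_i$ in the collection, extends to an equicontinuous family of maps $I^k\to Y_i$. For $k=0$ this means that the spaces are nonempty. We use the same term for a single space.

**Lemma 5.** *The collection of spaces $Z^F$, for $F\subset C$ finite-dimensional, has the filling property.*

*Proof.* Conjugating $F$ moves $Z^F$ isometrically, so assume $F\subset B$. Let $[x]\in Z^F$. By admissibility, the embeddings $a\mapsto a$ and $a\mapsto x^*ax$ of $F$ into $B_\infty$ agree on equivalence classes of projections. They are therefore conjugate in $B_\infty$, so $[x]$ has a representative commuting with $F$. Averaging over $U(F)$ is a contractive projection onto $F'\cap C_\infty$ that preserves $B_\infty$. Hence, isometrically,
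$$Z^F=Z(F'\cap C_\infty,\ F'\cap B_\infty).\tag{2}$$
The inclusion on the right is isomorphic to a finite direct sum of inclusions $(pBp)_\infty\subset(pCp)_\infty$, so it is admissible.

Consequently any product $\prod_iZ^{F_i}$, with the supremum metric, is the space of an admissible inclusion. It is weakly contractible by Lemma 4. An equicontinuous family is the same thing as a continuous map into this product, so the lemma follows. ∎

**Lemma 6.** *Let $A\subset C$ be generated by unitaries $a_1,a_2,\dots$. Let $g_n:I^k\to Z$ have a common continuous modulus of continuity $m$ and a common boundary map $f$. Suppose that $\delta(a_lg_n(t),g_n(t))\to0$ for all $l,t$. Then $f$ extends to a map $I^k\to Z^A$ with modulus $m$.*

*Proof.* For rational $t$, choose representing sequences $g_n(t)_\nu$ and, on the boundary, $f(t)_\nu$. Enumerate, independently of $n$, the countably many quantities
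$$\delta(g_n(s)_\nu,g_n(t)_\nu),\qquad \delta(a_lg_n(t)_\nu,g_n(t)_\nu),\qquad \delta(g_n(t)_\nu,f(t)_\nu),$$
the last only for boundary points $t$. Choose $\nu_1<\nu_2<\cdots$ so that, for $\nu\ge\nu_n$, the first $n$ quantities for $g_n$ exceed their upper limits by at most $1/n$. Put $g(t)_\nu=g_n(t)_\nu$ for $\nu_n\le\nu<\nu_{n+1}$.

On rational points, $g$ has modulus $m$, takes values in $Z^A$, and agrees with $f$ on the boundary. Extend $g$ by completeness. ∎

**Lemma 7.** *If $A\subset C$ is AF, then $Z^A$ has the filling property. The filling property also passes from $Z^A$ to $Z^{C^*(A,u)}$ for every tower extension inside $C$.*

*Proof.* Suppose $A=\overline{\bigcup F_n}$, with the $F_n$ finite-dimensional and increasing. Given an equicontinuous family $f_i:\partial I^k\to Z^A$, Lemma 5 extends $f_i$ into $Z^{F_n}$, equicontinuously in $(i,n)$. Apply Lemma 6 for each $i$.

Now consider a tower extension. Fix a tower $(e_j)$ of height $N$, with span $F$. After a conjugation we may assume $F\subset B$. By (2), $Z^F$ is the product of the spaces $Z(e_jC_\infty e_j,e_jB_\infty e_j)$, with the maximum metric. This decomposition has two properties.

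- The unitaries of $A$ act coordinatewise. So $Z^A$ is a product of subsets of the factors.
- The coordinate $(uz)_{j+1}$ depends only on $z_j$. Indeed, choose $v\in U(B)$ with $ve_jv^*=e_{j+1}$. If $z=[x]$ with $x\in F'$, then $uz=[uxv^*]$, where $uxv^*\in F'$ and $e_{j+1}uxv^*=u(e_jx)v^*$.

Let $f:\partial I^k\to Z^{C^*(A,u)}$ range over an equicontinuous family. Extend each $f$ to $h:I^k\to Z^A$, equicontinuously. Since $u$ preserves $Z^A$ and $uf=f$, a second filling gives maps $H_N:I^k\times I\to Z^A$ with
$$H_N(t,0)=u^Nh(t),\qquad H_N(t,1)=h(t),\qquad H_N(t,s)=f(t)\quad(t\in\partial I^k).$$
As $u^N$ is an isometry, these boundary data are equicontinuous in both $f$ and $N$. So all the $H_N$ can be chosen with a common modulus $m$.

For each tower height $N$, define $g_N:I^k\to Z^A$ by its coordinates:
$$g_N(t)_j=\big(u^jH_N(t,j/N)\big)_j\qquad(0\le j\le N).$$
The prescriptions for $j=0$ and $j=N$ agree. The map $g_N$ extends $f$ and has modulus $m$. For $0\le j<N$ we have
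$$(ug_N(t))_{j+1}=\big(u^{j+1}H_N(t,j/N)\big)_{j+1},$$
so $\delta(ug_N(t),g_N(t))\le m(1/N)$. Apply Lemma 6 to $C^*(A,u)$. ∎

**Proof of Proposition 3.** By Lemma 7, $Z^P$ is nonempty and path connected. Each $[x]\in Z^P$ gives a homomorphism $\varphi_x:P\to B_\infty$, $a\mapsto x^*ax$. We claim that these are all unitarily equivalent in $B_\infty$.

By connectedness it suffices to treat $\|x-y\|<1$. By separability, if $n(\nu)$ grows quickly enough, the images of $\varphi_x$ and $\varphi_y$ lie in $\prod_\nu B_{n(\nu)}/\bigoplus_\nu B_{n(\nu)}$. The trace-preserving expectations $C\to B_{n(\nu)}$ induce a conditional expectation of $C_\infty$ onto this algebra. Let $w$ be the image of $x^*y$. Then $\|w-1\|<1$ and $\varphi_x(a)w=w\varphi_y(a)$ for all $a\in P$. So the unitary $w|w|^{-1}$ proves the claim.

Fix a dense sequence $(a_l)$ in the unit ball of $P$. For $x,y\in U(C)$, put
$$\rho(x,y)=\sum_l2^{-l}\|x^*a_lx-y^*a_ly\|.$$
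Let $(x_n)$ represent a point of $Z^P$. Any two subsequences also represent points of $Z^P$, so the claim gives
$$\inf_{b\in U(B)}\rho(x_n,x_{n'}b)\to0\qquad(n,n'\to\infty).$$
The function $\rho$ is invariant under simultaneous right multiplication. We can therefore choose a subsequence and $b_k\in U(B)$ so that $y_k=x_{n_k}b_k$ satisfies $\rho(y_k,y_{k+1})<2^{-k}$.

Then $a\mapsto\lim_ky_k^*ay_k$ is a unital, isometric, trace-preserving $*$-homomorphism on $P$. Its range lies in $B$, because $\operatorname{dist}(x_n^*ax_n,B)\to0$. ∎

### 3.4. Proof of Theorem B

Write $G=\mathbb Z^d\times G_0$ with $G_0$ finite. The regular representation of $G_0$ embeds $A\rtimes G$ in $M_{|G_0|}(A\rtimes\mathbb Z^d)$. So assume $G=\mathbb Z^d$. Let $\Omega$ be the group of $2$-adic integers, and let $\mathbb Z^d$ act on $\Omega^d$ by translation.

*Case 1.* If $A=C(X)$, enlarge it to the AF subalgebra of $L^\infty(X,\mu)$ generated by the translates of the $1_{O_i}$, as in Section 2. So assume that $A$ is AF. The algebra
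$$P=(A\otimes C(\Omega^d))\rtimes\mathbb Z^d$$
contains $A\rtimes\mathbb Z^d$. The invariant trace and Haar measure give it a faithful trace.

Adjoin the $d$ canonical unitaries to $A\otimes C(\Omega^d)$ one at a time. The $i$-th step is a tower extension, whose towers are the residue classes modulo $2^n$ in the $i$-th coordinate of $\Omega^d$. Proposition 3 applies.

*Case 2.* By case 1 we may assume that $A$ is infinite-dimensional. We use these facts about the class of unital infinite-dimensional algebras described in case 2.

- It contains the unital simple infinite-dimensional AF algebras and the Bunce–Deddens algebras, and it is closed under tensor products [L3, HLX].
- The ordered $K_0$-groups of its members are simple and weakly unperforated, with Riesz interpolation [L3].
- Its members are classified by $(K_0,K_0^+,[1],K_1)$ [L4, Theorem 5.2].

Let $\mathcal Q$ be the universal UHF algebra and put $S=\mathcal Q\otimes(C(\Omega)\rtimes\mathbb Z)$. Then $S$ is in the class, and $K_0(S)\cong K_1(S)\cong\mathbb Q$. The Künneth formula gives
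$$K_0(A\otimes S)\cong(K_0(A)\oplus K_1(A))\otimes\mathbb Q\cong K_1(A\otimes S).$$
In particular $K_0(A\otimes S)$ is torsion free, and so it is a simple dimension group. By [EHS], there is a unital simple AF algebra $A_0$ with this ordered $K_0$-group and order unit.

The inclusion $A_0\to A_0\otimes S$ is bijective on $K_0$, again by the Künneth formula. It is an order isomorphism, because the traces of $A_0$ determine the order on $K_0(A_0)$ and extend to faithful traces on $A_0\otimes S$. Also $K_1(A_0\otimes S)\cong K_0(A_0)$. Classification now gives $A\otimes S\cong A_0\otimes S$.

Hence $A\otimes S\otimes C(\Omega^d)$ is a tower extension of the AF algebra $A_0\otimes\mathcal Q\otimes C(\Omega^{d+1})$. Let $\mathbb Z^d$ act trivially on $S$. As in case 1, $d$ further tower extensions give $(A\otimes S\otimes C(\Omega^d))\rtimes\mathbb Z^d$. This algebra has a faithful trace and contains $A\rtimes\mathbb Z^d$, so Proposition 3 applies. ∎
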